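\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{On Haj\'os' cycle decomposition conjecture for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haj\'os conjectured that the edges of every Eulerian graph on $n$ vertices can be partitioned into at most $\lfloor (n-1)/2\rfloor$ cycles. We prove this for all large graphs of minimum degree at least $(1/3+\eps)n$, and for all large graphs of linear minimum degree whose connectivity exceeds a suitable constant. Linear minimum degree alone gives $n/2+O(1)$ cycles, and reducing this to the conjectured value is equivalent to the full conjecture. The previous bound in these settings was $n/2+o(n)$, due to Gir\~ao, Granet, K\"uhn and Osthus.
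\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{Eulerian} if all of its degrees are even (it need not be connected). The edges of an Eulerian graph $G$ can be partitioned into cycles, and we write $c(G)$ for the least number of cycles in such a decomposition. Clearly $c(G)\ge \Delta(G)/2$, and a classical construction of Walecki gives equality for cliques of odd order. The following conjecture from the 1960s (see~\cite{Lov}) says that no graph is worse than a clique.

\begin{conj}[Haj\'os]\label{conj}
Every Eulerian graph $G$ on $n$ vertices satisfies $c(G)\le\lfloor (n-1)/2\rfloor$.
\end{conj}

The conjecture is known for several sparse classes, including planar graphs~\cite{Sey} and projective planar graphs~\cite{FX}. The weaker bound $c(G)=O(n)$ is equivalent to the Erd\H{o}s--Gallai conjecture, which was recently proved~\cite{Kim,OAI} following work in~\cite{CFS,BM}.

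Among dense graphs, exact results have needed some form of regularity or a vertex adjacent to all others. Even-regular graphs of degree at least $n/2$ have Hamilton decompositions~\cite{CKLOT}, and $c(G)=\Delta(G)/2$ for dense quasirandom graphs which are almost regular~\cite{GKO} (both for large $n$). The case $\Delta(G)=n-1$ follows from a theorem of Lov\'asz~\cite{Lov}. Conlon, Fox and Sudakov~\cite{CFS} proved that $c(G)=O(n)$ when the minimum degree is linear, and Gir\~ao, Granet, K\"uhn and Osthus determined the correct leading term.

\begin{theorem}[\cite{GGKO}]\label{thm:old}
For all $\alpha,\eps>0$, every sufficiently large Eulerian graph $G$ on $n$ vertices with $\delta(G)\ge\alpha n$ satisfies $c(G)\le n/2+\eps n$.
\end{theorem}

We prove exact forms of Theorem~\ref{thm:old}. The first includes all large Dirac graphs (those with $\delta(G)\ge n/2$), for which, to our knowledge, Conjecture~\ref{conj} was open.

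\begin{theorem}\label{thm:third}
For each $\eps>0$, there is an $n_0$ such that every Eulerian graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge(1/3+\eps)n$ satisfies $c(G)\le\lfloor (n-1)/2\rfloor$.
\end{theorem}

The second allows any linear minimum degree.

\begin{theorem}\label{thm:linear}
For each $\alpha>0$, there is an $n_0$ such that the following hold for every Eulerian graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge\alpha n$.
\begin{enumerate}[\rm(i)]
\item If $G$ is $\lceil 10^3\alpha^{-5}\rceil$-connected, then $c(G)\le\lfloor (n-1)/2\rfloor$.
\item In any case, $c(G)\le n/2+8\alpha^{-2}$.
\end{enumerate}
\end{theorem}

We also show that a large Eulerian graph with no sparse cut and $\Delta(G)\ge(1-o(1))n$ has $c(G)=\Delta(G)/2$, however irregular it is (see Theorem~\ref{thm:core}).

\subsection{Extremal graphs}
The next proposition shows that the number of cycles in Theorems~\ref{thm:third} and~\ref{thm:linear}(i) is best possible. It also shows that deleting the connectivity assumption from Theorem~\ref{thm:linear}(i) would prove Conjecture~\ref{conj} for all graphs.

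\begin{prop}\label{prop:examples}
\begin{enumerate}[\rm(i)]
\item For each $n\ge3$, there is an Eulerian graph $G$ on $n$ vertices with $\delta(G)\ge n-2$ and $c(G)\ge\lfloor (n-1)/2\rfloor$.
\item If Conjecture~\ref{conj} fails for a graph on $h$ vertices, then it fails for infinitely many graphs $G$ with $\delta(G)\ge |G|/(2h)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), take $K_n$ and remove a perfect matching if $n$ is even. For (ii), let $H$ be the counterexample and attach a separate copy of $K_{2s+1}$ at each of its vertices. The resulting graph $G$ has $h(2s+1)$ vertices and minimum degree $2s$. Every cycle lies in $H$ or in one of the cliques, so $c(G)\ge c(H)+hs>\lfloor(|G|-1)/2\rfloor$.
\end{proof}

\subsection{Outline of the proof}
We follow the strategy that Taylor~\cite{Tay} used to remove the linear error term from the decomposition threshold of even cycles. If the host graph expands, one reserves an absorber and covers every edge outside a chosen set $U$. If it does not, one first covers the atypical edges and then decomposes the pieces that remain. In our setting each auxiliary cycle counts towards the total, so it must also pass through the vertices of nearly full degree.

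Suppose first that $G$ has no sparse cut, and let $L$ be the set of vertices of degree close to $n$. If $L$ has linear size, our absorber is a regular expander on a set $U\supseteq L$. What is left of it at the end has a Hamilton decomposition by a theorem of K\"uhn and Osthus (this theorem is also behind~\cite{GKO}). If $L$ is small, there may be no such expander. We then use Lov\'asz's theorem to build an absorber, all of whose cycles contain $L$, which accepts any leftover on $U$ with the correct parities. Covering down to $U$ is one round of iterative absorption~\cite{BKLO}, and we join paths into long cycles through a reserved subgraph, as in~\cite{GGKO}.

In general, we split $G$ into boundedly many pieces with no sparse cut, as in~\cite{CFS}. We cover the edges between the pieces in pairs, adapting the treatment in~\cite{Tay} of graphs close to two cliques. A cycle which passes through two pieces can be made to save, on average, half a cycle in each, so it costs nothing.

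Section~\ref{sec:tools} collects notation and tools, and Section~\ref{sec:abs} constructs the two absorbers. In Section~\ref{sec:cuts} we deduce Theorems~\ref{thm:third} and~\ref{thm:linear} from the result for a single piece, Theorem~\ref{thm:core}, which is proved in Section~\ref{sec:core}.

\section{Notation and tools}\label{sec:tools}

We write $d_G(v,S)$ for the number of neighbours of $v$ in $S$, and put $e_G(S,T):=\sum_{v\in S}d_G(v,T)$. The graph $G-H$ is obtained from $G$ by deleting the edges of $H$. A \emph{cherry} is a path of length two. A \emph{linear forest} is a vertex-disjoint union of paths, where single vertices are allowed. In a hierarchy such as $1/n\ll a\ll b$, each constant is sufficiently small in terms of those to its right.

We use the theorems of Dirac and Ore that a graph on $N\ge3$ vertices is Hamiltonian if its minimum degree is at least $N/2$, and has a Hamilton path between any two vertices if its minimum degree exceeds $N/2$. We also need the following results.

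\begin{lemma}[see~\cite{JLR}]\label{lem:conc}
If $Y$ is a function of $N$ independent random variables, each of which affects $Y$ by at most $a$, then $\mathbb P(|Y-\mathbb EY|\ge s)\le2e^{-2s^2/(a^2N)}$. The same holds with $a=1$ if $Y$ is hypergeometric with sample size $N$.
\end{lemma}

\begin{theorem}[Lov\'asz~\cite{Lov}]\label{thm:lov}
A graph on $N$ vertices in which every degree is odd decomposes into $N/2$ paths. (Each vertex is then an endpoint of exactly one of them.)
\end{theorem}

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
Let $1/D\ll\zeta\ll\gamma,1/K$. Consider a family of sets of size at most $K$, with repetitions allowed, such that each element lies in at most $D$ sets and each pair lies in at most $\zeta D$ sets. If every set has a list of at least $(1+\gamma)D$ colours, then the sets can be coloured from their lists so that sets of the same colour are disjoint.
\end{theorem}

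A digraph on $N$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau N\le|S|\le(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ inneighbours in $S$. \emph{Robust $(\nu,\tau)$-expanders} are defined in the same way for graphs.

\begin{theorem}\label{thm:ham}
Let $1/N\ll\nu\ll\tau\ll p$.
\begin{enumerate}[\rm(i)]
\item {\rm(K\"uhn, Osthus and Treglown~\cite{KOT})} A robust $(\nu,\tau)$-outexpander on $N$ vertices with all in- and outdegrees at least $pN$ has a Hamilton cycle.
\item {\rm(K\"uhn and Osthus~\cite{KO})} A robust $(\nu,\tau)$-expander on $N$ vertices which is regular of even degree at least $pN$ has a Hamilton decomposition.
\end{enumerate}
\end{theorem}

\subsection{Cut-dense graphs}
Following~\cite{CFS}, a graph $H$ is \emph{$\beta$-cut-dense} if $e_H(A,B)\ge\beta|A||B|$ for every partition $A,B$ of $V(H)$. In particular, $\delta(H)\ge\beta(|H|-1)$.

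\begin{prop}\label{prop:robust}
Let $1/m\ll\eta\ll\beta\le1/2$ and let $H$ be a $\beta$-cut-dense graph on $m$ vertices. Delete at most $\eta m$ vertices and a subgraph of maximum degree at most $\eta m$. Then add at most $\eta m$ vertices, each with at least $m/2$ neighbours. The resulting graph is $\beta/2$-cut-dense, and any two of its vertices are joined by a path of length at most $6/\beta$.
\end{prop}

\begin{proof}
Let $A,B$ partition the new graph, with $|A|\le|B|$. If $|A|\le\beta m/4$, then each vertex of $A$ has at least $2\beta m/3$ neighbours in $B$. Otherwise $e(A,B)\ge\beta|A||B|-5\eta m^2\ge\beta|A||B|/2$. The bound on the length follows because every third vertex of a shortest path gives a family of disjoint closed neighbourhoods.
\end{proof}

We call the paths given by Proposition~\ref{prop:robust} \emph{short}. The next result routes paths through all vertices of large degree.

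\begin{prop}\label{prop:link}
Let $1/m\ll\eta\ll\beta$. Let $V$ be a set of $m$ vertices in a graph $H$ such that $H[V]$ is $\beta$-cut-dense. Let $a_1,b_1,\dots,a_s,b_s$ be distinct vertices with at least $4s$ neighbours in $V$, where $1\le s\le\eta m$. Let $L$ be a set of further vertices with at least $0.95m$ neighbours in $V$, where $|L\setminus V|\le\eta m$. Then there are vertex-disjoint paths from $a_i$ to $b_i$ which cover $L$ and have all interior vertices in $V\cup L$.
\end{prop}

\begin{proof}
After replacing each endpoint outside $V$ by a private neighbour in $V$, we may work in $H[V\cup L]$, which is $\beta/2$-cut-dense. Join $a_i$ to $b_i$ for $i\ge2$ by disjoint short paths avoiding $a_1$ and $b_1$. If at most one vertex of $L$ is still uncovered, one or two more short paths finish the proof. Otherwise, join $a_1$ and $b_1$ by disjoint short paths to two uncovered vertices $x,y\in L$. Let $L'$ consist of $x$, $y$ and the vertices of $L$ which remain uncovered.

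If $|L'|\le m/4$, list $L'$ from $x$ to $y$ and join consecutive vertices through distinct unused common neighbours in $V\setminus L'$. This is possible as any two have at least $0.9m$ common neighbours in $V$. If $|L'|>m/4$, then $\delta(H[L'])>|L'|/2$, so $H[L']$ has a Hamilton path from $x$ to $y$.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $T:=\lfloor2/\alpha\rfloor$ and $1/n\ll\rho_1\ll\dots\ll\rho_{T+1}\ll\alpha$. Let $G$ be a graph on $n$ vertices with $\delta(G)\ge\alpha n$. Then, for some $t\le T$, there is a partition $X,V_1,\dots,V_t$ of $V(G)$ with $|X|\le\rho_tn$ such that each $G[V_i]$ is nonempty and $\rho_{t+1}^4$-cut-dense, and each vertex of $V_i$ has at most $\rho_tn$ neighbours outside $V_i$.
\end{lemma}

\begin{proof}
Take the largest $t\le T$ for which $V(G)$ has a partition into $t$ sets of size at least $\alpha n/2$ with at most $\rho_t^3n^2$ edges between them. Let $X$ consist of the vertices meeting at least $\rho_tn/2$ of these edges, so $|X|\le\rho_tn/2$. Remove $X$ from the sets to obtain $V_1,\dots,V_t$.

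Consider a partition $A,B$ of $V_i$ with $|A|\le|B|$. If $|A|<\alpha n/2$, each vertex of $A$ has at least $\alpha n/3$ neighbours in $B$. Otherwise, splitting off $A$ gives $t+1\le T$ sets of size at least $\alpha n/2$. So $e_G(A,B)\ge(\rho_{t+1}^3-\rho_t^3-\rho_t)n^2\ge\rho_{t+1}^4n^2$ by maximality.
\end{proof}

\subsection{Exceptional vertices}
A set $Z\subseteq V(H)$ is \emph{$s$-attached} if the edges meeting $Z$ decompose into paths of length at most $s$ whose interior vertices lie in $Z$ and whose endpoints do not. A subset of an $s$-attached set is $s$-attached, and an independent set of vertices of even degree is $2$-attached.

\begin{prop}\label{prop:attach}
Let $X$ be $s$-attached, where $s\ge1$, and let $L$ be disjoint from $X$. If each vertex of $L$ has even degree and at least $|X|+|L|+2$ neighbours outside $X\cup L$, then $X\cup L$ is $(s+2)$-attached.
\end{prop}

\begin{proof}
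Take the paths for $X$, together with the edges inside $L$. Each $v\in L$ is an endpoint of at most $|X|+|L|$ of these, so we can extend them along distinct edges from $v$ to the outside of $X\cup L$. An even number of edges remain at $v$, and we pair them into cherries.
\end{proof}

\section{Absorbers}\label{sec:abs}

\subsection{Absorbing graphs with odd degrees}
Our first absorber will be used when few vertices have nearly full degree.

\begin{lemma}\label{lem:abs}
Let $1/m\ll\mu\ll\beta$. Let $V$ be a set of $m$ vertices in a graph $H$ such that $H[V]$ is $\beta$-cut-dense. Let $U\subseteq V$ have positive even size at most $\mu m$. Let $L$ be a set of at most $\mu m$ vertices outside $V$, each with at least $0.99m$ neighbours in $V$. Then there exists $A\subseteq H[V\cup L]$ with no edges inside $U$ such that:
\begin{enumerate}[\rm({A}1)]
\item $\Delta(A)\le2|U|$, and $d_A(v)=2|U|$ for all $v\in L$;
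\item the vertices of odd degree in $A$ are exactly those of $U$;
\item $c(A\cup\Gamma)\le|U|$ for every graph $\Gamma$ on $U$ in which all degrees are odd.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, some $w_0,w_1,w_2\in V\setminus U$ have at least $\beta^3m/100$ common neighbours in $V\setminus U$. Choose distinct common neighbours $u^*$, one for each $u\in U$. Find vertex-disjoint short paths $T_u$ in $H[V]$ from $u$ to $u^*$ which avoid $w_0,w_1,w_2$. Now delete $w_0$ and the vertices of these paths. Applying Propositions~\ref{prop:robust} and~\ref{prop:link} repeatedly, we find edge-disjoint paths $Q_u$ ($u\in U$) from $w_2$ to $w_1$, each of which contains $L$.

Let $A$ consist of all the paths $T_u$ and $Q_u$ and all the edges $w_iu^*$. Then (A1) and (A2) hold. For (A3), decompose $\Gamma$ using Theorem~\ref{thm:lov}. For each path $P$ in the decomposition, with endpoints $u$ and $v$, take the two cycles
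\[
w_1u^*\,T_u\,P\,T_v\,v^*w_2\,Q_u\qquad\text{and}\qquad w_1v^*w_0u^*w_2\,Q_v.
\]
These $|U|$ cycles decompose $A\cup\Gamma$.
\end{proof}

\subsection{Reservoirs}
A graph $\Gamma$ on a vertex set $U$ is a \emph{$p$-reservoir} if one of the following holds:
\begin{itemize}
\item $\delta(\Gamma)\ge p|U|$, and there is a graph $D$ on $U$ with $\delta(D)\ge(1/2+p)|U|$ such that $e_\Gamma(S,T)\ge p\,e_D(S,T)-|U|^{7/4}$ for all $S,T\subseteq U$ (\emph{type 1});
\item $\Gamma$ is $p$-cut-dense (\emph{type 2}).
\end{itemize}
Both types will be used to join paths into cycles. A regular reservoir of type 1 also serves as our second absorber.

\begin{prop}\label{prop:regular}
Let $1/N\ll p\ll\rho\ll a$ and $r:=\lceil\rho N\rceil$. Every graph $D$ on $N$ vertices with $\delta(D)\ge(1/2+a)N$ has a $2r$-regular spanning subgraph which is a $p$-reservoir of type 1.
\end{prop}

\begin{proof}
Keep each edge of $D$ with probability $p$. By Lemma~\ref{lem:conc}, we may assume that the resulting graph has maximum degree at most $2pN$ and satisfies the required inequalities. Make it Eulerian by adding some edges of a Hamilton cycle in the rest of $D$, and let $2s(u)\le3pN$ be the new degree of $u$. Choose sets $S_1,\dots,S_r$ of size at most $\rho N$ such that each $u$ lies in exactly $s(u)$ of them. For each $i$ in turn, use Dirac's theorem to add a cycle of unused edges with vertex set $V(D)\setminus S_i$.
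\end{proof}

Let $\Gamma'\subseteq\Gamma$ and $R\subseteq U$. Let $F$ be a linear forest which is edge-disjoint from $\Gamma$, avoids $R$ and has all its endpoints in $U$. We say that $F$ \emph{closes through} $(\Gamma',R)$ if it lies in a cycle whose other edges are in $\Gamma'$ and whose other vertices are in $R$. For type 1, we also require the cycle to contain all of $R$. For type 2, we only consider forests without isolated vertices, and an empty forest needs no cycle.

\begin{lemma}\label{lem:close}
Let $1/m\ll1/K\ll\gamma\ll\sigma\ll p$. Let $\Gamma$ be a $p$-reservoir on $U$, where $pm\le|U|\le m$, and let $\Gamma'\subseteq\Gamma$ satisfy $\Delta(\Gamma-\Gamma')\le\sigma^{1/3}m$.
\begin{enumerate}[\rm(i)]
\item If $|U\setminus R|\le\sigma^{1/3}m$, then every $F$ as above closes through $(\Gamma',R)$.
\item Partition $U$ into sets of size at most $K+1$. Select each independently with probability $\sigma$, and let $R_0$ be the union of those selected. With probability at least $1-m^{-2}$, the following holds for all $R\subseteq R_0$ with $|R_0\setminus R|\le\gamma^{1/3}m$: every $F$ as above with at most $\gamma^{1/3}m$ components closes through $(\Gamma',R)$.
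\item If $\Gamma$ has type 1 and $\Gamma'$ is regular of even degree, then $\Gamma'$ has a Hamilton decomposition.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ has type 2, and put $h:=12/p$. By Proposition~\ref{prop:robust}, any two vertices are joined in $\Gamma'$ by a path of length between $2$ and $h$, even if we must avoid $\sigma^{1/4}m$ other vertices. This gives (i), by joining the components of $F$ cyclically. It also gives $\sigma m$ internally disjoint such paths for each pair. In (ii), each of them has its interior in $R_0$ with probability at least $\sigma^h$, and each selection affects at most $K+1$ of them. By Lemma~\ref{lem:conc}, with the required probability every pair retains at least $\sigma^{h+1}m/2$ paths. As $\gamma\ll\sigma$, we can then join the components greedily.

Now suppose that $\Gamma$ has type 1. In (i), and with the required probability in (ii), we have $|R|\ge\sigma pm/2$, the forest $F$ has at most $\sigma^{1/4}|R|$ components, and every $u\in U$ satisfies
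\[
d_D(u,R)\ge(1/2+p/2)|R|,\qquad d_{\Gamma'}(u,R)\ge p|R|/2,\qquad d_{\Gamma-\Gamma'}(u,R)\le\sigma^{1/4}|R|.
\]
Choose $\sigma\ll\nu\ll\tau\ll p$. Let $S\subseteq R$ with $\tau|R|/2\le|S|\le(1-\tau/2)|R|$, and let $T$ be the set of $u\in R$ with $d_{\Gamma'}(u,S)<2\nu|R|$. Then $p\,e_D(S,T)\le3\nu|R|^2$. Suppose that $|S|+|T|\ge(1-3\nu)|R|$. Then both sets have size at least $\tau|R|/3$, and the larger has size at least $(1/2-2\nu)|R|$. This gives $e_D(S,T)\ge\tau p|R|^2/9$, a contradiction. Hence
\begin{equation}\label{eq:expand}
|R\setminus T|\ge|S|+3\nu|R|.
\end{equation}

Form a digraph by directing each edge of $\Gamma'[R]$ both ways and adding a vertex for each component of $F$. The inneighbours of this vertex are the $\Gamma'$-neighbours in $R$ of one endpoint, and its outneighbours are those of the other endpoint. By~\eqref{eq:expand}, this digraph is a robust $(\nu,\tau)$-outexpander. So it has a Hamilton cycle by Theorem~\ref{thm:ham}(i), which proves (i) and (ii). Finally, (iii) follows from \eqref{eq:expand} with $R=U$ and Theorem~\ref{thm:ham}(ii).
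\end{proof}

\section{Graphs with sparse cuts}\label{sec:cuts}

In this section we derive our main results from the following theorem, whose proof is deferred to Section~\ref{sec:core}.

\begin{theorem}\label{thm:core}
Let $1/m\ll\xi\ll\beta$. Let $H$ be an Eulerian graph whose vertices are partitioned into $V$ and $X$, where $|V|=m$ and $|X|\le\xi m$. Suppose that $H[V]$ is $\beta$-cut-dense and $X$ is $4$-attached. If $k$ is an integer with $2k\ge\max\{\Delta(H),(1-\xi)m\}$, then $c(H)\le k$.
\end{theorem}

Let $G$ be a large Eulerian graph on $n$ vertices with $\delta(G)\ge\alpha n$. Apply Lemma~\ref{lem:partition}, and add each vertex of $X$ to a part in which it has the most neighbours. We obtain constants $1/n\ll\xi\ll\eta\ll\beta\ll\alpha$, a partition of $V(G)$ into \emph{classes} $N_1,\dots,N_t$ and sets $V_i=N_i\setminus X$ such that:
\begin{enumerate}[(P1)]
\item $t\le2/\alpha$, $|X|\le\xi n$ and $|V_i|\ge\alpha n/2$;
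\item $G[V_i]$ is $\beta$-cut-dense;
\item each vertex of $V_i$ has at most $\xi n$ neighbours outside $V_i$;
\item each vertex of $N_i$ has at least $\beta n$ neighbours in $V_i$.
\end{enumerate}
We keep this notation throughout the section. Let $B_{ij}$ be the bipartite graph of edges between $N_i$ and $N_j$, and call its edges \emph{cross edges}. A vertex $v$ is \emph{$i$-full} if $d_G(v,V_i)\ge0.99|V_i|$. By (P3), every $i$-full vertex lies in $V_i\cup X$.

\subsection{Covering the cross edges}
A \emph{crossing} is a nonempty matching of at most $\eta n$ cross edges which becomes a closed trail when each class is contracted to a point. For instance, two disjoint edges of $B_{ij}$ form a crossing. A \emph{plan} consists of:
\begin{itemize}
\item a family of $f\le\eta^{2/3}n$ edge-disjoint crossings;
\item an orientation of the other cross edges, in which at most $2\xi n$ vertices are tails and each vertex sends an even number of edges to each class;
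\item for each vertex $v$, an assignment of each crossing avoiding $v$ to a class which that crossing meets.
\end{itemize}
The assignment records where the cycle containing that crossing should visit $v$.

Let $G_i$ consist of $G[N_i]$ and the edges oriented into $N_i$. Let $\pi_i(v)$ be the number of crossings that $v$ assigns to $N_i$. Let $\tau_i(v)$ be the number of crossings containing $v$ if $v\in N_i$, and $0$ otherwise. The \emph{load} of $v$ in $N_i$ is
\[
\ell_i(v):=d_{G_i}(v)-\tau_i(v)-2\pi_i(v).
\]
Since $G$ is Eulerian, the definitions give
\begin{equation}\label{eq:loads}
\ell_i(v)\equiv0\pmod2\qquad\text{and}\qquad\sum_i\ell_i(v)=d_G(v)-2f.
\end{equation}

\begin{lemma}\label{lem:plan}
Consider a plan with $f$ crossings. Let $k_1,\dots,k_t$ be integers such that $2k_i\ge|N_i|-\eta^{1/2}n$ for all $i$, and $2k_i\ge\ell_i(v)$ whenever $v$ is $i$-full. Then $c(G)\le f+\sum_ik_i$.
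\end{lemma}

\begin{proof}
We extend the crossings to edge-disjoint cycles one at a time. The cycles have total degree at most $2f$ at each vertex. So at every stage the unused part of $G[V_i]$ is $\beta/2$-cut-dense, and each vertex of $N_i$ has at least $\beta n/2$ unused edges to $V_i$. Also, each $i$-full vertex has at least $0.95|V_i|$ unused edges of $G_i$ to $V_i$, since at most $f+2\xi n$ of its edges to $V_i$ lie outside $G_i$.

Let $M$ be the next crossing. Its closed trail pairs up the vertices of $M$ within each class. Let $L_i$ be the set of $i$-full vertices which assign $M$ to $N_i$. In each class $N_i$ met by $M$, use Proposition~\ref{prop:link} to join the pairs by disjoint paths of unused edges of $G_i$ which cover $L_i$ and have their interiors in $V_i\cup L_i$. The sets $V_i\cup L_i$ are disjoint, and $V_i\cup L_i$ contains no vertex of $M$ from another class. So these paths and $M$ form a cycle.

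Let $H_i$ be what remains of $G_i$ after all $f$ cycles are removed. Vertices outside $N_i$ have even degree in $H_i$. Since $\bigcup_iH_i$ is Eulerian, it follows that each $H_i$ is Eulerian. The tails outside $N_i$ are independent in $H_i$, so together with $X\cap N_i$ they form a $4$-attached set of size at most $3\xi n$, by Proposition~\ref{prop:attach}. An $i$-full vertex $v$ has degree at most $\ell_i(v)\le2k_i$ in $H_i$. Any other vertex has degree at most $0.99|V_i|+3\xi n\le2k_i$. Theorem~\ref{thm:core}, with $\eta^{1/3}$ in place of $\xi$, now gives $c(H_i)\le k_i$.
\end{proof}

We next find a plan in which each crossing between two classes lowers the loads in both. Write $F_i$ for the number of crossings which lie in a single $B_{ij}$, for some $j\ne i$. A vertex \emph{splits} a family of crossings in $B_{ij}$ if it assigns those members which avoid it to $N_i$ and $N_j$ as evenly as possible.

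\begin{prop}\label{prop:plan}
Let $\mathcal M$ be a family of at most $\eta n$ edge-disjoint crossings whose removal leaves an even number of edges in each $B_{ij}$. Then $\mathcal M$ extends to a plan such that:
\begin{enumerate}[\rm(i)]
\item each new crossing lies in a single $B_{ij}$;
\item for each pair $ij$, every vertex splits the members of $\mathcal M$ lying in $B_{ij}$;
\item $\ell_i(v)\le|N_i|-F_i+3t$ whenever $v$ is $i$-full.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a pair $ij$. From the rest of $B_{ij}$, repeatedly remove two disjoint edges as a new crossing, stopping if we reach $\lceil\eta n\rceil$ crossings. If we are forced to stop earlier, then what remains is a star of even size, which we orient away from its centre.

Otherwise, call the pair \emph{thick}. For each $x\in X$, take a largest even set of its remaining edges to $(N_i\cup N_j)\setminus X$ and orient these away from $x$. By (P1) and (P3), the unoriented edges have maximum degree at most $\xi n+1$. Remove pairs of disjoint edges from them until only an even star remains, and orient this star away from its centre. We removed at most $\xi n^2$ pairs, each of which meets at most $4(\xi n+1)$ others. As $\xi\ll\eta$, we can greedily group these pairs into at most $\eta n$ further crossings.

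Let $f_{ij}\le3\eta n$ be the number of new crossings in $B_{ij}$. Vertices of $V_i$ assign them to $N_i$, vertices of $V_j$ assign them to $N_j$, and all other vertices split them. Assign $\mathcal M$ as in (ii), treating any other members arbitrarily. There are at most $|X|+t^2$ tails, so this is a plan.

Let $v$ be $i$-full. We bound $\ell_i(v)$ by starting from $|N_i|$, adding the indegree of $v$ if $v\in N_i$, and subtracting savings. A crossing in $B_{ij}$ that $v$ assigns to $N_i$ saves two. One that contains $v$ saves one: if $v\in N_i$ it counts in $\tau_i(v)$, and otherwise it takes an edge from $v$ to $N_i$ out of $G_i$. So a family of $h$ crossings which $v$ splits saves at least $h-1$. If $v\in X$, then $v$ has indegree at most one in each $B_{ij}$, and (iii) follows.

Now let $v\in V_i$. If $ij$ is not thick, then $v$ has indegree at most one in $B_{ij}$ and the new crossings save at least $f_{ij}$. If $ij$ is thick, their saving exceeds the indegree of $v$ in $B_{ij}$ by at least $2f_{ij}-\xi n\ge f_{ij}$, by (P3). Again (iii) follows.
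\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(ii)]
The pairs $ij$ with $e(B_{ij})$ odd form an Eulerian graph on $\{1,\dots,t\}$, which decomposes into at most $t^2/6$ cycles. Choose one edge of $B_{ij}$ for each such pair. Using Proposition~\ref{prop:link} inside the classes where needed, lift these cycles to edge-disjoint cycles of $G$ and remove them. Now every $e(B_{ij})$ is even and (P1)--(P4) hold with $\beta/2$.

Apply Proposition~\ref{prop:plan} with $\mathcal M=\emptyset$, and then Lemma~\ref{lem:plan} with $k_i:=\lfloor(|N_i|-F_i+3t)/2\rfloor$. Since $\sum_iF_i=2f$, we use at most $n/2+3t^2/2+t^2/6\le n/2+8\alpha^{-2}$ cycles in total.
\end{proof}

\subsection{$G$ is well connected}
We remove the additive constant by moving load between classes.

\begin{lemma}\label{lem:flex}
Suppose that $G$ contains a family $\mathcal M$ of edge-disjoint crossings consisting of:
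\begin{enumerate}[\rm(a)]
\item $q\le t^2/2$ crossings, each meeting at least three classes, whose removal leaves an even number of edges in every $B_{ij}$;
\item for each edge $ij$ of some tree on $\{1,\dots,t\}$, at most $24t^3$ crossings in $B_{ij}$, such that each vertex is avoided by at least $8t^3$ of them.
\end{enumerate}
Then $c(G)\le k:=\lfloor(n-1)/2\rfloor$.
\end{lemma}

\begin{proof}
Take the plan given by Proposition~\ref{prop:plan}, so $f=q+\sum_iF_i/2$. Put $k_i:=\lfloor(|N_i|-F_i)/2\rfloor$ for $i\ge2$, and choose $k_1$ so that $\sum_ik_i=k-f$. Then $2k_i\ge|N_i|-F_i-2q-2$ for all $i$. Hence $\ell_i(v)\le2k_i+6t^2$ whenever $v$ is $i$-full.

Fix a vertex $v$. We can lower $\ell_i(v)$ by two and raise $\ell_j(v)$ by two, changing no other load, by reassigning one crossing from (b) on each edge of the tree path between $i$ and $j$. On each tree edge, $v$ initially assigns at least $4t^3$ of these crossings to each side. So we can make any $3t^3$ such moves.

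If $v$ is not $j$-full for some $j$, move all its excess load from the classes for which it is full to $N_j$. Otherwise, \eqref{eq:loads} shows that the loads are even and have sum at most $2k-2f=\sum_i2k_i$, so we can move the excess to classes with room for it. In either case at most $3t^3$ moves are needed. Do this for every $v$ and apply Lemma~\ref{lem:plan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(i)]
Join $i$ and $j$ if $B_{ij}$ has a matching of size $25t^3$. The resulting graph is connected, since otherwise the vertices of maximum matchings across some cut would separate $G$, and there are fewer than $25t^5\le10^3\alpha^{-5}$ of these. Fix a spanning tree. For each pair $ij$ outside the tree with $e(B_{ij})$ odd, form a crossing from an edge of $B_{ij}$ and one edge of each large matching along the tree path from $i$ to $j$. We can choose these crossings to be edge-disjoint. After their removal, the odd pairs form an Eulerian subgraph of the tree, so there are none. Each large matching still contains $8t^3+1$ vertex-disjoint crossings of size two, so Lemma~\ref{lem:flex} applies.
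\end{proof}

\subsection{$G$ has two classes}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Take $\alpha:=1/3$ and $\xi\ll\eps$. By (P3), $|V_i|>n/3$, so $t\le2$. If $t=1$, apply Lemma~\ref{lem:flex} with $\mathcal M=\emptyset$. So let $t=2$ and $B:=B_{12}$, and note that $e(B)$ is even.

If $B$ has a matching of size $130$, then Lemma~\ref{lem:flex} applies. It also applies if three vertices have degree at least $10^3$ in $B$: take three vertex-disjoint stars of size $128$ centred at them, and form $64$ crossings from each pair of stars. So assume that neither holds. Let $x$ and $y$ have the two largest degrees in $B$, with $d_B(x)\ge d_B(y)$. Then the number $s$ of edges of $B$ avoiding $x$ and $y$ is at most $10^6$. In the plans below, each vertex assigns crossings to its own class unless stated otherwise.

\step{Case 1: $d_B(y)\le\eta n$.}
If $d_B(x)\ge3\eta n$, pair each edge of $B$ avoiding $x$ with a disjoint edge at $x$. Otherwise, remove pairs of disjoint edges greedily. In both cases we obtain $f\le3\eta n$ crossings and an even star, which we orient away from its centre. Say that the centre lies in $N_1$. Every $v\in N_1$ has $\ell_1(v)\le|N_1|-1-f$ and every $v\in N_2$ has $\ell_2(v)\le|N_2|-f$. Only $x$ can be full for a class other than its own. In that case it is the centre and lies in every crossing, so $\ell_2(x)\le|N_2|-f$ too. As loads are even, Lemma~\ref{lem:plan} gives $c(G)\le(n-1)/2$.

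\step{Case 2: $d_B(y)>\eta n$.}
Pair each of the $s$ edges avoiding $x$ and $y$ with a disjoint edge at $x$ other than $xy$. Add $g\in\{1,2\}$ crossings, each made of an edge at $x$ and an edge at $y$, so $f=s+g$. Orient the other cross edges away from $\{x,y\}$, directing $xy$ from $x$ to $y$ if it is a cross edge. Choose $g$ so that $y$ has even outdegree. Then so does $x$.

If $xy\in E(G)$, we may assume that it lies in $G_1$. Put $A_i:=N_i\setminus\{x,y\}$ and
\[
h_1:=|A_1|+1-f,\qquad h_2:=|A_2|-f,
\]
so $h_1+h_2=n-1-2f$. A vertex $v\in A_i$ is not full for the other class, and $\ell_i(v)\le|A_i|+1-s-2g\le h_i$. Since $x$ lies in every crossing, $\ell_i(x)\le h_i$ for both $i$.

Let $y$ split the $s$ crossings which avoid it. If $s$ is even, then $\ell_i(y)\le h_i$ for both $i$. If $s$ is odd, we get $\ell_i(y)\le h_i+1$ and $\ell_{3-i}(y)\le h_{3-i}-1$ for an index $i$ of our choice. If possible, choose $i$ with $h_i$ even, so that $\ell_i(y)\le h_i$ by parity. In these cases set $k_j:=\lfloor h_j/2\rfloor$ for $j=1,2$. In the remaining case $s$, $h_1$ and $h_2$ are odd, and we take $i=1$, $k_1:=(h_1+1)/2$ and $k_2:=(h_2-1)/2$. Lemma~\ref{lem:plan} gives $c(G)\le f+k_1+k_2\le(n-1)/2$.
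\end{proof}

\section{Decompositions of cut-dense graphs}\label{sec:core}

It remains to prove Theorem~\ref{thm:core}. Most of the work is done by the following lemma, which covers everything outside a reservoir and keeps exact control of degrees.

\begin{lemma}\label{lem:cover}
Let $1/m\ll\lambda\ll\sigma\ll p\ll\beta$ and $j:=\lceil\sigma^{1/2}m\rceil$, and let $k$ be an integer with $m/3\le k\le m$. Let $H$ be a graph whose vertices are partitioned into $V$ and $Z$, where $|V|=m$ and $|Z|\le\lambda m$. Let $\Gamma$ be a $p$-reservoir on $U\subseteq V$ which is edge-disjoint from $H$, where $|U|\ge pm$. Suppose that:
\begin{itemize}
\item $H[V]$ is $\beta$-cut-dense and $Z$ is $6$-attached in $H$;
\item $d_H(v)\le2k$ for all $v\in V$, and $d_H(z)\le2(k+j)$ for all $z\in Z$;
\item $d_H(v)$ is even for all $v\notin U$, and also for all $v\in U$ if $\Gamma$ has type 1.
\end{itemize}
Then $H$ can be covered by at most $k+j$ edge-disjoint cycles in $H\cup\Gamma$. If $\Gamma$ has type 1, we can ensure that they use exactly $2j$ edges of $\Gamma$ at each vertex of $U$.
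\end{lemma}

\subsection{Finding paths}
We first break the graph into paths of bounded length which end in $U$.

\begin{prop}\label{prop:paths}
Let $1/m\ll1/K\ll\gamma\ll p,\beta$. Let $H$ be a $\beta$-cut-dense graph on $m$ vertices, and let $U$ be a set of at least $pm$ vertices containing all those of odd degree. Then $H$ decomposes into paths of length at most $K$ with endpoints in $U$, such that each vertex is an endpoint of at most $\gamma m$ paths and any two vertices lie together on at most $2\sqrt m$ paths.
\end{prop}

\begin{proof}
Put $b:=\beta p/2$ and $W_0:=U$. Obtain $W_i$ from $W_{i-1}$ by adding all vertices with at least $bm$ neighbours in $W_{i-1}$. Let $Y:=V(H)\setminus W_{i-1}$. If $|Y|\le\beta m/4$, then all of $Y$ is added. Otherwise $e_H(Y,W_{i-1})\ge2bm|Y|$, so at least $b\beta m/4$ vertices are added. Thus $W_d=V(H)$ for $d:=\lceil4/(b\beta)\rceil+1$. The \emph{level} of $v$ is the least $i$ with $v\in W_i$.

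Choose $1/K\ll q=q_{d+1}\ll q_d\ll\dots\ll q_1\ll\gamma$. Let each vertex of level $i\ge1$ \emph{reserve} each of its edges to $W_{i-1}$ with probability $q_i$. By Lemma~\ref{lem:conc}, we may assume that it reserves at least $q_ibm/2$ edges, and that each vertex of level $i\ge0$ meets at most $2q_{i+1}m$ edges reserved by other vertices.

As we build the paths, call a pair of vertices \emph{heavy} if it lies on at least $\sqrt m$ of them. We will never add a heavy pair to a further path, except as an edge of that path. This ensures the final condition of the proposition. At all times, each vertex lies in at most $K\sqrt m$ heavy pairs.

While the unused unreserved edges contain a subgraph of minimum degree at least $qm$, greedily remove from it a path of length $\lfloor K/2\rfloor$. In doing so, avoid the vertices which are already endpoints of $qm$ paths. There are at most $4m/(Kq)\le qm/2$ of these. When this process stops, the unused unreserved edges can be oriented with all indegrees below $qm$. At each vertex, pair the outgoing edges into cherries for as long as our rule allows. At most $K\sqrt m+1$ of them are left, and we take these as paths of length one. Each vertex is now an endpoint of at most $3qm$ paths.

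Finally, process the vertices outside $U$ in order of decreasing level. When we reach a vertex $v$ of level $i$, it is an endpoint of at most $5q_{i+1}m$ paths. Extend these greedily along distinct edges reserved by $v$. The number of unused edges at $v$ is now even and at least $q_ibm/4$. By Dirac's theorem, we can pair them into cherries without using a heavy pair. No path will end at $v$ again. Each end of a path is extended at most $d$ times, so all lengths are at most $K$. Each vertex of $U$ is an endpoint of at most $5q_1m\le\gamma m$ paths.
\end{proof}

\subsection{Covering most of the edges}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Choose $\lambda\ll1/K\ll\gamma\ll\sigma$ and put $g:=\lceil2\gamma m\rceil$. We build at most one cycle for each of $k+j$ colours. Call $k+g$ of the colours \emph{main} and the other $j-g$ \emph{spare}.

\step{Step 1: The edges at $Z$.}
We colour the paths which witness that $Z$ is $6$-attached so that paths of the same colour are disjoint. Each vertex of $V$ lies on at most $|Z|$ of these paths, and each vertex of $Z$ lies on at most $|Z|$ which are not cherries. So we can colour the paths which are not cherries greedily.

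Now consider each $z\in Z$ in turn. The colours not yet present at $z$ number at least $m/4$, and at least as many as the cherries centred at $z$. Each such cherry conflicts with at most $2|Z|$ of these colours. Each colour conflicts with at most $2|Z|$ of these cherries, as it occupies at most $2|Z|$ vertices of $V$. So Hall's theorem gives the cherries distinct admissible colours.

Each colour class is now a linear forest with at most $|Z|$ components. Extend each of its endpoints outside $U$ to $U$ along a short path in $H[V]$. Avoid the rest of the forest, all edges used earlier, and all vertices which have been used in $\lambda^{1/2}m$ extensions. Each extended forest has at most $15|Z|/\beta\le\lambda^{4/5}m$ vertices, so at most $\lambda^{1/4}m$ vertices are of the last kind, and Proposition~\ref{prop:robust} applies throughout. Call the resulting forest $Q_c$ the \emph{frame} of colour $c$. Each vertex of $V$ lies in at most $2\lambda^{1/2}m$ frames.

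\step{Step 2: Linear forests.}
The rest of $H$ is a $\beta/2$-cut-dense graph on $V$ with even degrees outside $U$. Let $\mathcal P$ be a decomposition of it given by Proposition~\ref{prop:paths}. Each vertex lies on at most $k+\gamma m/2$ paths of $\mathcal P$, and each path avoids the frames of at least $k+3\gamma m/2$ main colours. By Theorem~\ref{thm:kahn}, we can give the paths main colours so that those of colour $c$ are disjoint from each other and from $Q_c$. Let $F_c$ be their union with $Q_c$.

Suppose that $\Gamma$ has type 1, and let $u\in U$. The number of frames and paths of $\mathcal P$ containing $u$ lies between $d_H(u)/2$ and $d_H(u)/2+\gamma m$. So the number of forests $F_c$ containing $u$ is within $\gamma m$ of $d_H(u)/2\le k$. We can therefore choose sets $M_c\subseteq U\setminus V(F_c)$ such that each $u\in U$ lies in at most $2g$ of them and
\begin{equation}\label{eq:count}
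u\in V(F_c)\cup M_c\ \text{ for exactly $d_H(u)/2+g$ main colours $c$.}
\end{equation}
If $\Gamma$ has type 2, put $M_c:=\emptyset$.

Call a main colour $c$ \emph{crowded} if $|M_c|$ plus the number of paths of $\mathcal P$ with colour $c$ exceeds $\gamma^{1/2}m$. There are at most $5\gamma^{1/2}m$ crowded colours.

\step{Step 3: The main cycles.}
The \emph{pieces} of a main colour $c$ are its paths from $\mathcal P$ and the single vertices of $U\setminus(V(F_c)\cup M_c)$. We treat the main colours in turn, \emph{releasing} some pieces to make room for closing up the others. Let $\Gamma'$ denote the currently unused part of $\Gamma$.

If $c$ is crowded, release all its pieces and close $Q_c$ through $(\Gamma',U\setminus V(Q_c))$ by Lemma~\ref{lem:close}(i). Otherwise, release each piece independently with probability $\sigma$, and let $R$ be the set of vertices of $U$ in released pieces. Close the forest formed by $Q_c$, the unreleased paths and the vertices of $M_c$ through $(\Gamma',R)$. Here we use Lemma~\ref{lem:close}(ii), with the partition of $U$ given by the pieces and the single vertices of $(V(Q_c)\cap U)\cup M_c$.

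By Lemma~\ref{lem:conc}, with high probability each vertex lies in at most $2\sigma m$ released pieces in total. Edges of $\Gamma$ at $u$ are used only when $u$ is an endpoint of a path or frame, lies in $M_c$, or lies in a released piece. So as long as this bound holds we have $\Delta(\Gamma-\Gamma')\le5\sigma m$, and each step fails with conditional probability at most $m^{-2}$. Fix an outcome in which the bound holds and every step succeeds.

\step{Step 4: The spare cycles.}
Divide the spare colours into $\lceil4\sigma m\rceil$ groups, each of size at least $\sigma^{-1/2}/11$. Each released piece avoids all the frames of at least $3\sigma m$ groups. By Theorem~\ref{thm:kahn}, we can allocate the released pieces (with multiplicity) to such groups so that the pieces in each group are disjoint. Share the pieces of each group among its colours so that each colour receives at most $12\sigma^{1/2}m$ vertices.

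For each spare colour $c$, let $R$ be the set of vertices of $U$ which lie neither in $Q_c$ nor in a piece received by $c$. By Lemma~\ref{lem:close}(i), we can close $Q_c$ and the received paths through $(\Gamma',R)$, since $\Delta(\Gamma-\Gamma')\le5\sigma m+2j$ throughout. Note that this cycle omits the single vertices received by $c$.

All edges of $H$ are now covered. Suppose that $\Gamma$ has type 1, and that $u\in U$ was released $a$ times as a single vertex. By \eqref{eq:count}, $u$ lies on exactly $d_H(u)/2+g+a$ main cycles. It also lies on exactly $j-g-a$ spare cycles. So the cycles use $d_H(u)+2j$ edges at $u$, of which $2j$ are in $\Gamma$.
\end{proof}

\subsection{Completing the decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
We may assume that $\beta$ is small and that $2k\le(1+2\xi)m$. Choose constants
\[
\xi\ll\sigma_1\ll p_1\ll\rho\ll\lambda\ll\sigma_2\ll p_2\ll\mu\ll\eps\ll\beta.
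\]
Let $L$ be the set of vertices of degree at least $(1-\eps)m$. Each of these has at most $2\eps m$ non-neighbours. All claims of cut-density below follow from Proposition~\ref{prop:robust} unless stated otherwise.

\step{Case 1: $|L|\ge\lambda m$.}
We first find a set $U$ with $L\subseteq U\subseteq V\cup L$ and
\begin{equation}\label{eq:dirac}
\delta(H[U])\ge(1/2+\beta/100)|U|.
\end{equation}
If $|L|\ge10\eps m$, take $U:=L$. Otherwise, let $Y$ consist of the vertices of $V\setminus L$ with at least $(1-\sqrt\eps)|L|$ neighbours in $L$, so $|Y|\ge(1-3\sqrt\eps)m$. Let $U'$ be a random subset of $Y$ of size $\lceil(1+\beta/4)|L|\rceil$. By Lemma~\ref{lem:conc}, we may assume that each vertex of $L$ has at least $(1-3\eps)|U'|$ neighbours in $U'$, and each vertex of $Y$ has at least $\beta|U'|/2$. Then $U:=L\cup U'$ satisfies $\delta(H[U])\ge(1+\beta/5)|L|$, which gives \eqref{eq:dirac}.

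Let $r:=\lceil\rho|U|\rceil$. By Proposition~\ref{prop:regular}, $H[U]$ contains a $2r$-regular spanning $p_1$-reservoir $\Gamma$ of type 1. The graph $H-\Gamma$ is Eulerian, and since $L\subseteq U$ it has maximum degree at most $2(k-r)$. It is $\beta/2$-cut-dense on $V\cup L$, and $X\setminus L$ is $4$-attached in it. Apply Lemma~\ref{lem:cover} to $H-\Gamma$, with $V\cup L$, $X\setminus L$, $\sigma_1$ and $k-r$ in place of $V$, $Z$, $\sigma$ and $k$. After removing at most $k-r+j$ cycles, we are left with a $2(r-j)$-regular spanning subgraph of $\Gamma$. By Lemma~\ref{lem:close}(iii), this decomposes into $r-j$ cycles. So $c(H)\le k$.

\step{Case 2: $|L|<\lambda m$.}
Put $V':=V\setminus L$ and $Z:=X\cup L$. By Lemma~\ref{lem:conc}, there is a set $U_0\subseteq V'$ of size $\lfloor\mu|V'|\rfloor$ with $\delta(H[U_0])\ge\beta|U_0|/4$. Apply Lemma~\ref{lem:partition} to $H[U_0]$, with constants depending only on $\beta$, and delete at most one vertex from one of the parts. This gives a set $U$ of even size at least $p_2m$ such that $\Gamma:=H[U]$ is a $p_2$-reservoir of type 2. Let $A$ be given by Lemma~\ref{lem:abs}, applied to $V'$, $U$ and $L$, and put $H':=H-A-\Gamma$.

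The graph $H'[V']$ is $\beta/2$-cut-dense, and by (A2) all degrees of $H'$ outside $U$ are even. No edge meeting $X\setminus L$ has been removed, so $Z$ is $6$-attached in $H'$ by Proposition~\ref{prop:attach}. Let $j:=\lceil\sigma_2^{1/2}|V'|\rceil$ and $k':=k-|U|-j$. By (A1), the vertices of $L$ have degree at most $2(k'+j)$ in $H'$. All other vertices have degree less than $(1-\eps)m\le2k'$.

By Lemma~\ref{lem:cover}, at most $k-|U|$ edge-disjoint cycles in $H'\cup\Gamma$ cover $H'$. What remains of $H$ is an Eulerian graph $A\cup\Gamma'$ with $\Gamma'\subseteq\Gamma$. By (A2), every vertex of $U$ has odd degree in $\Gamma'$. So (A3) gives $c(A\cup\Gamma')\le|U|$, and again $c(H)\le k$.
\end{proof}

\section{Concluding remarks}

Conjecture~\ref{conj} remains open in general. In the proof of Theorem~\ref{thm:third}, the constant $1/3$ is used only to ensure that there are at most two classes. To lower it, one must handle several classes which are separated by a bounded number of vertices. By Proposition~\ref{prop:examples}, any such argument for small $\alpha$ has to include a proof of the conjecture for all graphs on at most $1/(2\alpha)$ vertices.

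We have not optimised the dependence on $\alpha$ in Theorem~\ref{thm:linear}. It would be interesting to know whether the connectivity in part (i) can be replaced by an absolute constant.

\end{document}
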